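\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bk}{\mathbf k}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfm}{\mathsf m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title{The optimal strong rate for stochastic heat equations\\ with measurable or distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

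\begin{document}
\maketitle

\begin{abstract}
Consider the $1+1$-dimensional heat equation with additive space-time white noise and a drift of H\"older--Besov regularity $\beta\in[-1,1]$. For bounded measurable drifts the known strong rate of approximation is $1/2$ in the parabolic meshsize, and for distributions it is lower. We show that an explicit scheme attains every rate below $(3+\beta)/2$. This exponent is $3/2$ for bounded measurable drifts and $1$ for the skew stochastic heat equation. We also show that no method using the same number of linear functionals of the noise has a better rate over the class. The gain comes from treating the quadrature error as a distribution in space and time.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider the stochastic heat equation with drift
\begin{equation}\label{eq:SHE}
\partial_tu=\Delta u+b(u)+\xi,\qquad u_0=\psi,
\end{equation}
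on $[0,1]\times\T$, where $\T=\R/\mathbb Z$ and $\xi$ is a space-time white noise. The noise makes \eqref{eq:SHE} strongly well posed for bounded measurable $b$ \cite{GP}, and even for finite measures and distributions of regularity $\beta>-1$ \cite{ABLM}. The case $b=\delta_0$ is the skew stochastic heat equation. We ask how well the values of $u$ can be approximated, for such drifts, from $N$ linear functionals of $\xi$. Arbitrarily small losses in exponents are ignored in this discussion.

A grid of parabolic meshsize $n^{-1}$ has $N=n^3$ points. Finite differences have error $n^{-1/2}=N^{-1/6}$ for Lipschitz \cite{Gy} and for bounded measurable \cite{BDG} drifts, and the increments of the noise over the grid cells do not allow more \cite{DG}. For $\beta\in(-1,0)$, \cite{GHR} obtained the rate $1/(2-2\beta)$ in $n$, and for measures a positive but non-explicit rate. It was proposed in \cite{DG,JK} to sample the stochastic convolution instead of the increments. For twice differentiable $b$ this gives order $1$ in the time step \cite{DGK}, and the barrier in space was recently overcome in \cite{AGK}. For discontinuous or distributional drifts, however, we know of no bound better than $N^{-1/6}$, and of no lower bound that applies to arbitrary functionals.

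We show that for drifts of regularity $\beta\in[-1,1]$ the optimal error is
\[
n^{-(3+\beta)/2}=N^{-(3+\beta)/6}.
\]
This is $N^{-2/3}$ for Lipschitz drifts, $N^{-1/2}$ for bounded measurable ones, and $N^{-1/3}$ for the class that contains $\delta_0$.

The heuristic behind this rate is related to an idea of Gerencs\'er and Singh \cite{GS}, who studied polynomial drifts. They handle a classical equation as though it were singular: the linear solution is split off as in \cite{DPD}, and the discretisation error is measured in a space of distributions, where its oscillations make it smaller. A similar effect occurs in the error made when the drift integral is replaced by a sum over the grid. Heuristically, each of the $n^3$ cells contributes $n^{-3-\beta/2}$, and the contributions behave like independent centred variables. The error then looks like $n^{-(3+\beta)/2}$ times a space-time white noise. Since the heat kernel is square integrable, the whole gain should pass to the values of the solution. Theorems \ref{thm:main} and \ref{thm:lower} confirm this prediction.

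\begin{remark}
In \cite{GS} the distributional error is multiplied by a function of positive regularity, which is not available here. We use instead the martingale representation of the solution, whose integrand is the gradient of a mean value. The size of the error as a white noise is then the $L^2$ norm of a difference of two such gradients. We estimate it through a series of Gaussian integrals. A pair of nearby integration points would limit the rate to $3/2+(\beta\wedge0)$, but the leading term of such a pair cancels because the equation is scalar; see Proposition \ref{prop:J}(iii).
\end{remark}

\begin{remark}
Several ingredients have earlier sources. The use of the martingale representation is a form of Zvonkin's transformation \cite{Zv}; for a version based on the Clark--Ocone formula see \cite{CDR}. Repeated Gaussian integration by parts is central to \cite{Da}. Lemmas \ref{lem:bump} and \ref{lem:int} are modelled on Onsager's inequality and the nearest neighbour integration used for imaginary chaos, see \cite{JSW}. For SDEs with H\"older drift the analogous rate is $(1+\beta)/2$ \cite{BDG0}, and oscillating drifts give the matching lower bound \cite{EMY}.
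\end{remark}

\subsection{The setup}

Space-time points are written $z=(t,y)$. Let $p(z)=p_t(y)$ be the heat kernel of $\Delta$ on $\T$, set to $0$ for $t\le0$, and let $P_t$ be the heat semigroup. The linear solutions are
\[
O(z)=\int_0^\infty\!\!\int_\T p(z-z')\,\xi(dz'),\qquad Z(z)=P_t\psi(y)+O(z).
\]
Fix a smooth even $\phi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and $0$ outside $(-2,2)$. Let $b_n$ be obtained from $b$ by multiplying each Fourier mode $e^{ikx}$ by $\phi(k/\sqrt n)$.

For $n\ge2$ put $h=1/n$ and
\[
\Lambda_n=\{h^2,2h^2,\dots,1\}\times\{0,h,\dots,1-h\}.
\]
Multiples of $h^2$ are called grid times. The scheme is
\begin{equation}\label{eq:scheme}
u^n(z)=Z(z)+h^3\sum_{z'\in\Lambda_n}p(z-z')\,b_n\big(u^n(z')\big),\qquad z\in\Lambda_n.
\end{equation}
Only points strictly earlier than $z$ contribute, so the scheme is explicit. It uses the noise through the $n^3$ variables $O(z)$, $z\in\Lambda_n$.

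\subsection{Function spaces}

We write $\cC^\beta=B^\beta_{\infty,\infty}(\R)$ and $\|b\|=\|b\|_{\cC^\beta}$. Bounded Lipschitz functions belong to $\cC^1$, bounded measurable functions to $\cC^0$, and finite measures to $\cC^{-1}$. H\"older spaces on the torus are denoted by $C^\alpha(\T)$, and $\|\cdot\|_q$ is the $L^q$ norm in the deterministic variables.

Let $G_r$ be convolution on $\R$ with the centred Gaussian law of variance $r$. For $\beta\in[-1,1)\setminus\{0\}$ define
\[
a=(-\beta/2)\vee0\in[0,1/2],\qquad a'=(1-\beta)/2-a\ge0.
\]
The standard heat semigroup bounds read
\begin{equation}\label{eq:besov}
\|G_rb\|_\infty\lesssim r^{-a}\|b\|,\qquad\|G_rb'\|_\infty\lesssim r^{-a-a'}\|b\|,\qquad r\in(0,1].
\end{equation}

The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on $\phi$ and on the exponents involved. They never depend on $n$, on the order $m$ of the expansion below, or on points of space-time. Any dependence on $b$ and $\psi$ is indicated.

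\subsection{Main result}

Let $w^n$ be the mild solution of \eqref{eq:SHE} with the smooth bounded drift $b_n$. By the solution $u$ of \eqref{eq:SHE} we mean the limit of $w^n$; the proof below shows that it exists. If $\beta>-1$ or if $b$ is a finite measure, this is the unique strong solution of \cite[Thm.~2.6]{ABLM}, since $w^n$ converges to that solution in probability by \cite[Thm.~2.10]{ABLM}.

\begin{theorem}\label{thm:main}
Let $\beta\in[-1,1]$, $\nu\ge2$, $\eps>0$, and $\|b\|_{\cC^\beta}+\|\psi\|_{C^{1/2}(\T)}\le M$. Then $w^n(z)$ converges in $L^\nu(\Omega)$, uniformly in $z$, to a limit $u(z)$. There is a constant $C=C(\beta,\nu,\eps,M,\phi)$ such that for all $n\ge2$
\[
\Big\|\max_{z\in\Lambda_n}|u(z)-u^n(z)|\Big\|_{L^\nu(\Omega)}\le Cn^{-(3+\beta)/2+\eps}.
\]
\end{theorem}

A different choice of functionals, or a different way of processing them, cannot improve the exponent.

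\begin{theorem}\label{thm:lower}
Let $\beta\in[-1,1]$, $\eps>0$ and $\psi=0$. For every large enough $N$ there is a smooth $b$ with $\|b\|_{\cC^\beta}\le1$ such that
\[
\big\|u(1,0)-\Phi\big(\xi(f_1),\dots,\xi(f_N)\big)\big\|_{L^2(\Omega)}\ge N^{-(3+\beta)/6-\eps}
\]
for all $f_1,\dots,f_N\in L^2([0,1]\times\T)$ and all measurable $\Phi:\R^N\to\R$. One can take $|b|\le1$ if $\beta=0$, and $|b|,|b'|\le1$ if $\beta=1$.
\end{theorem}

\begin{remark}
In Theorem \ref{thm:lower} both $\Phi$ and the $f_i$ may depend on $b$, but the $f_i$ are deterministic. The bound concerns the worst case over the class. We do not claim that the rate is optimal for each individual drift, such as $\delta_0$.
\end{remark}

Lowering $\beta$ slightly does not affect estimates that are asserted for all rates below $(3+\beta)/2$. We therefore assume $\beta\notin\{0,1\}$ when proving upper bounds.

\section{Various tools}

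\subsection{Kernels and cutoffs}

Let $d(z,z')=|t-t'|^{1/2}\vee|y-y'|$. The open balls $B(z,r)$ have volume $\asymp r^3$ for $r\le6$. In the order $|\bk|$ of a derivative $\partial^\bk$, time derivatives count twice. The kernel $p$ is smooth away from the origin, and
\begin{equation}\label{eq:hk}
|\partial^\bk p(z)|\lesssim d(z,0)^{-1-|\bk|},\qquad |t|\le2.
\end{equation}
For $r\le1/2$ let $\chi_{z,r}$ be a smooth $[0,1]$-valued function, compactly supported in $B(z,r)$ and equal to $1$ on $B(z,r/2)$, with $|\partial^\bk\chi_{z,r}|\lesssim r^{-|\bk|}$.

Given an initial time $s\in[0,1)$, set
\[
L=\partial_t-\Delta,\qquad K\varphi(z)=\int_s^2\!\!\int_\T p(z-z')\varphi(z')\,dz',\qquad Z^{s,f}(z)=P_{t-s}f(y)+K\xi(z).
\]
Then $KL\Phi=\Phi$ for smooth $\Phi$ vanishing near $t=s$. The standard basis of $\R^m$ is $e_1,\dots,e_m$.

\begin{lemma}\label{lem:bump}
Let $z_1,\dots,z_m\in(s,1]\times\T$ and $I\subset\{1,\dots,m\}$. Suppose that the balls $B(z_i,r_i)$, $i\in I$, are disjoint, lie in $\{t>s\}$, have $r_i\le1/2$, and contain no $z_k$ with $k\ne i$. Then the covariance matrix of $(K\xi(z_i))_{i\le m}$ is at least $c\sum_{i\in I}r_ie_ie_i^\top$.
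\end{lemma}

\begin{proof}
For $x\in\R^m$ let $q=\sum_kx_kp(z_k-\cdot)$, so that $\sum_kx_kK\xi(z_k)$ has variance $\|q\|_2^2$. The functions $L\chi_{z_i,r_i}$ are orthogonal, have norm $\lesssim r_i^{-1/2}$, and satisfy $\scal{q,L\chi_{z_i,r_i}}=x_i$. Apply Bessel's inequality.
\end{proof}

The next lemma says that a short increment of $K\xi$ is almost entirely due to one local mode of the noise. Its proof is in the Appendix.

\begin{lemma}\label{lem:pair}
There is $c_0>0$ with the following property. Let $z,z'\in(s,1]\times\T$ and $R\le1/2$ satisfy $0<r:=d(z,z')\le c_0R$ and $B(z,R)\subset\{t>s\}$. Put $q=p(z-\cdot)-p(z'-\cdot)$. Then there is $q_*$ with $\|q_*\|_2=1$ such that $q_*$ and $Kq_*$ vanish outside $B(z,R)$, and
\[
Kq_*(z)=-Kq_*(z')\asymp r^{1/2},\qquad\|q_*\|_1\lesssim r^{1/2}R,\qquad\|q-\scal{q,q_*}q_*\|_2\lesssim rR^{-1/2}.
\]
\end{lemma}

\subsection{Gaussian integration by parts}

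For $x\in\R^m$ we write $\partial_x=x\cdot\nabla$.

\begin{lemma}\label{lem:ibp}
Let $\Gamma$ be a bounded linear map from a separable Hilbert space $\cH$ to $\R^m$. Let $\Sigma_0\ge0$ and $\Sigma\ge\frac12\Gamma\Gamma^*+\Sigma_0$ be symmetric matrices, and let $Y\sim\mathcal N(\sfm,\Sigma)$, $Y'\sim\mathcal N(\sfm,\Sigma-\Sigma_0)$. For $\Psi\in C_b^\infty(\R^m)$ let $\Psi_0=\Psi*\mathcal N(0,\Sigma_0)$. Then for $\varphi_1,\dots,\varphi_l\in\cH$ and $S=\sum_{i,j}|\scal{\varphi_i,\varphi_j}|$,
\[
|\E\,\partial_{\Gamma\varphi_1}\cdots\partial_{\Gamma\varphi_l}\Psi(Y)|\le(2S/l)^{l/2}\|\Psi_0(Y')\|_{L^2(\Omega)}\le e^{S}\|\Psi_0(Y')\|_{L^2(\Omega)}.
\]
\end{lemma}

\begin{proof}
We may replace $(\Psi,Y)$ by $(\Psi_0,Y')$ on the left. Realise $Y'$ as $2^{-1/2}\Gamma\mathcal W$ plus an independent Gaussian vector, where $\mathcal W$ is isonormal on $\cH$. Integration by parts turns the expectation into
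\[
2^{l/2}\,\E\big[\Psi_0(Y')\,{:}\mathcal W(\varphi_1)\cdots\mathcal W(\varphi_l){:}\big].
\]
The second moment of the Wick product is the permanent of the Gram matrix. It is at most $\prod_i\sum_j|\scal{\varphi_i,\varphi_j}|\le(S/l)^l$. Finally, $(2S/l)^l\le e^{2S}$.
\end{proof}

\subsection{Integrals over point configurations}

Fix $s_0\in[0,1)$. For $X=(z_1,\dots,z_m)$ with $1\ge t_1>\dots>t_m>s_0$ define
\begin{gather*}
\lambda=\tfrac14m^{-1/3},\qquad d_{ik}=d(z_i,z_k),\qquad\tau_i=(t_i-s_0)^{1/2},\\
\rho_i=\lambda\wedge\tau_i\wedge\min_{k\ne i}d_{ik},\qquad\ell_i=\lambda\wedge\min_{k<i}d_{ik},\qquad W_\alpha(X)=\prod_{i=1}^m\rho_i^{-\alpha}\ell_i^{-3/2}.
\end{gather*}
These quantities are invariant under spatial translations of $X$.

\begin{lemma}\label{lem:overlap}
The functions $\iota_j=\ell_j^{-3/2}\one_{B(z_j,\ell_j)}$ satisfy
\[
\Big\|\sum_j\iota_j\Big\|_2^2\lesssim m,\qquad\sum_{j:\,\ell_j\ge R}\iota_j\lesssim R^{-3/2}\quad\text{for all }R>0.
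\]
\end{lemma}

\begin{proof}
We have $d_{jk}\ge\ell_j\wedge\ell_k$. So only boundedly many of the balls with $\ell_k\in[r,2r)$ meet a given ball of radius at most $r$. Summing over dyadic $r$ gives the second claim. Since $\scal{\iota_j,\iota_k}\lesssim(\ell_j/\ell_k)^{3/2}$, it also gives $\sum_{k:\,\ell_k\ge\ell_j}\scal{\iota_j,\iota_k}\lesssim1$, and hence the first.
\end{proof}

\begin{lemma}\label{lem:int}
Let $\alpha,\sigma,\kappa\ge0$ satisfy $2\alpha+\sigma<3/2$ and $\alpha+\kappa<2$. Then for every $z_1$,
\[
\int_{t_1>\dots>t_m>s_0}W_\alpha(X)\,\tau_m^{-\kappa}\prod_i(\lambda/\ell_i)^\sigma\,dz_2\cdots dz_m\le C^mm^{-m/4}\tau_1^{-\alpha-\kappa}.
\]
\end{lemma}

\begin{proof}
Put $\theta_i=1+\ell_i/\tau_i$. For $r<\lambda/2$ we have
\[
\#\{i:\rho_i\le r\}\le2\,\#\{i:\ell_i\le2r\}+\#\{i:\tau_i\le r<\ell_i\}.
\]
Indeed, suppose that $\rho_i\le r$, $\ell_i>2r$ and $\tau_i>r$. Then $d_{ik}\le r$ for some $k>i$, so $\ell_k\le r$. Two such points $z_i$ are more than $2r$ apart, so they give different $k$. Integrating the inequality against $dr/r$ over $(0,\lambda/2)$ yields
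\[
\prod_i\lambda/\rho_i\le2^m\prod_i(\lambda/\ell_i)^2\theta_i.
\]
If $\ell_i<\lambda$, then $\tau_k\le\theta_i\tau_i$ for some $k<i$. If $\ell_i=\lambda$, then $\lambda\le\theta_i\tau_i$. Iterating from $i=m$ gives $\tau_m^{-1}\le\lambda^{-1}\prod_i\theta_i$. The integrand is therefore at most
\[
C^m\lambda^{-m(\alpha+3/2)}\prod_i\mathsf w(\ell_i,\tau_i),\qquad\mathsf w(\ell,\tau)=(\lambda/\ell)^{3/2+2\alpha+\sigma}(1+\ell/\tau)^{\alpha+\kappa}.
\]

The factor with $i=1$ is $\lesssim\tau_1^{-\alpha-\kappa}$. For $i\ge2$ the factor is at most $\sum_{0\le k<i}\mathsf w_{ik}$, where $\mathsf w_{i0}=\mathsf w(\lambda,\tau_i)$ and $\mathsf w_{ik}=\mathsf w(d_{ik},\tau_i)\one_{d_{ik}<\lambda}$. As $\alpha+\kappa<2$, the integral of $(1+r/\tau_i)^{\alpha+\kappa}\one_{t_i>s_0}$ over any ball of radius $r$ is $\lesssim r^3$. Summing over dyadic shells and using $3/2+2\alpha+\sigma<3$, we find
\[
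\int\mathsf w_{i0}\,dz_i\lesssim1,\qquad\int\mathsf w_{ik}\,dz_i\lesssim\lambda^3\quad(k\ge1).
\]
The product over $i\ge2$ is bounded by $\sum_{\mathfrak p}\prod_{i\ge2}\mathsf w_{i\mathfrak p(i)}$, where $\mathfrak p$ runs over all maps $\{2,\dots,m\}\to\{0,\dots,m\}$ without cycles. This sum is symmetric in $z_2,\dots,z_m$. Integrating each term from the leaves of its forest, we bound the ordered integral by $(C+Cm\lambda^3)^{m-1}/(m-1)!$. The claim follows because $\alpha<3/4$ implies $\lambda^{-m(\alpha+3/2)}\le C^mm^{3m/4}$.
\end{proof}

\subsection{An expansion for the mean}

Fix $n\ge2$. A \emph{model} is a pair $(\mu,g)$, where $g=b_{n'}$ for some $n\le n'\le4n$, and $\mu$ is either Lebesgue measure or $\mu_n=h^3\sum_{z\in\Lambda_n}\delta_z$. We can write $g=G_hg^\sharp$ with $g^\sharp\in C_b^\infty$. Both $g$ and $g^\sharp$ are convolutions of $b$ with kernels of uniformly bounded $L^1$ norm. Hence \eqref{eq:besov} holds with either of them on the left, and $\|g\|_\infty\lesssim h^{-a}\|b\|$.

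For $f\in C(\T)$ let $v^{s,f}$ solve
\[
v^{s,f}(z)=Z^{s,f}(z)+\int_{(s,1]\times\T}p(z-z')\,g\big(v^{s,f}(z')\big)\,\mu(dz'),
\]
and put $v=v^{0,\psi}$. Thus $w^{n'}$ and $u^n$ are both of the form $v$. Fix $z_0=(t_0,y_0)$ with $t_0\le1$, and for $s<t_0$ set
\[
U_s(f)=\E\,v^{s,f}(z_0).
\]
Whenever $\mu_n$ is involved, we assume that $t_0$ is a grid time and that $s$ is not a positive grid time.

For any $X=(z_1,\dots,z_m)$ put $Z_X=(Z^{s,f}(z_k))_{k\le m}$, $\sfp_j=(p(z_k-z_j))_{k\le m}$ and
\begin{equation}\label{eq:F}
F(X)=\sum_{i=1}^mp(z_0-z_i)\,\E\Big[\Big(\prod_{j\ne i}\partial_{\sfp_j}\Big)g^{\otimes m}(Z_X)\Big].
\end{equation}
This function is symmetric in the points and does not depend on $\mu$.

\begin{lemma}\label{lem:series}
One has $U_s(f)=P_{t_0-s}f(y_0)+\sum_{m\ge1}U^m_s(f)$, where
\[
U^m_s(f)=\frac1{m!}\int_{((s,t_0)\times\T)^m}F(X)\,\mu^{\otimes m}(dX).
\]
\end{lemma}

\begin{proof}
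For Lebesgue measure let $\mathfrak a=g(Z^{s,f})$. For $\mu_n$ let
\[
\mathfrak a=\int_{t'>s}g\big(Z^{s,f}(z')\big)\varsigma_{z'}\,\mu_n(dz'),\qquad\varsigma_{z'}(z)=2h^{-2}\one_{(h^2/2,h^2)}(t-t')\,p(z-z').
\]
At grid times $K\varsigma_{z'}=p(\cdot-z')$. So replacing the point masses by the functions $\varsigma_{z'}$ does not change $v^{s,f}$ at those times.

In both cases $\mathfrak a$ is bounded and adapted. By Girsanov's theorem, $U_s(f)=\E[Z^{s,f}(z_0)\mathcal E]$, where $\mathcal E$ is the stochastic exponential of $\int_s^{t_0}\!\int_\T\mathfrak a\,\xi$. Expand $\mathcal E$ in iterated It\^o integrals, which converge in $L^2(\Omega)$. Apply $m$ times the duality between the It\^o integral and the Malliavin derivative $\mathcal D$ \cite[Sec.~1.3]{Nu}. The $m$-th term becomes
\[
\int_{t_0>t_1>\dots>t_m>s}\E\,\mathcal D_{z_1}\cdots\mathcal D_{z_m}\big(Z^{s,f}(z_0)\,\mathfrak a(z_1)\cdots\mathfrak a(z_m)\big)\,dX.
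\]
Here $\mathcal D_{z'}Z^{s,f}(z)=p(z-z')$, and we used that $\mathcal D_{z_i}\mathfrak a(z_j)=0$ for $j\ge i$.

The integrand is symmetric, so the ordering can be replaced by a factor $1/m!$. For $\mu_n$, insert the definition of $\mathfrak a$ and integrate each derivative against its $\varsigma_{z'}$. In both cases we obtain the $\mu^{\otimes m}$-integral of the expectation of
\[
\prod_j\big(\partial_{\sfp_j}+p(z_0-z_j)\tfrac{\partial}{\partial x_0}\big)\big[x_0\,g^{\otimes m}(x)\big]\quad\text{at }(x_0,x)=(Z^{s,f}(z_0),Z_X).
\]
The term without a derivative in $x_0$ vanishes, because $\sfp_j=0$ for a latest point $z_j$. What remains is \eqref{eq:F}.
\end{proof}

We write $D$ for derivatives in $f$ and $\nabla$ for the corresponding gradient in $L^2(\T)$. The Malliavin derivative $\mathcal D_{(s,\cdot)}v$ and the gradient of $f\mapsto v^{s,f}$ at $f=v_s$ solve the same linearised equation, so they agree. The Clark--Ocone formula and the Markov property therefore give
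\begin{equation}\label{eq:CO}
v(z_0)=U_r(v_r)+\int_r^{t_0}\!\!\int_\T\nabla U_s(v_s)(y)\,\xi(ds,dy).
\end{equation}
We use this with $r=0$, and for Lebesgue measure with any $r<t_0$.

\section{Main proofs}

\subsection{Bounds on the integrands}

The following notation lets us treat sums as integrals. For Lebesgue measure put $\bar h=0$, $s_0=s$, $\omega_s=1$ and $\bar z=z$. For $\mu_n$ put $\bar h=h$, let $s_0$ be the last grid time not after $s$, and let
\[
\omega_s=\big(h^2/(s_0+h^2-s)\big)^{1/4}.
\]
In this case $\bar z=(\bar t,\bar y)$ is obtained by rounding both coordinates of $z$ up to the grid. In both cases $d(z,\bar z)\le\bar h$, and the average of $\omega_s^2$ over a time step is at most $2$.

For $t_0>t_1>\dots>t_m>s_0$ let $\bar X=(\bar z_i)_i$. We form the vectors $\sfp_j$ from $\bar X$, and $\rho_i,\ell_i,\tau_i,W_\alpha$ from $X$. Since $\sfp_1=0$,
\begin{equation}\label{eq:UJ}
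U^m_s(f)=\int_{t_0>t_1>\dots>t_m>s_0}p(z_0-\bar z_1)J(f)\,dX,\qquad J(f)=\E\,\partial_{\sfp_2}\cdots\partial_{\sfp_m}g^{\otimes m}(Z_{\bar X}).
\end{equation}
For $\zeta\in C(\T)$ and a parameter $\delta\in(0,1/4)$ define
\[
\zeta^{(i)}=P_{4(\bar t_i-s)}|\zeta|(\bar y_i),\qquad|\zeta|_X=\sum_i\zeta^{(i)},\qquad H(f)=1+\|f\|_{C^{1/2-\delta}(\T)}.
\]

\begin{prop}\label{prop:J}
(i) For $l=0,1,2$ and $f,\zeta_1,\zeta_2\in C(\T)$,
\[
|D^lJ(f)[\zeta_1,\dots,\zeta_l]|\le(C\|b\|)^m\,W_a\prod_{k\le l}\big(\tau_m^{-1/2}|\zeta_k|_X\big).
\]
(ii) For $l=1$, the factor $\tau_m^{-1/2}$ may be replaced by $(\min_i\rho_i)^{-a'}$.

\noindent(iii) Let $i<j$, $r=d_{ij}$ and $R=\lambda\wedge\tau_i\wedge\min_{k\ne i,j}d_{ik}$. The bound in (i) remains true with the additional factor $H(f)R^{-\delta}\eta$, where $\eta=((r+\bar h)/R)^{1/2}$.
\end{prop}

\begin{proof}
\emph{Step 1: the covariance.} Let $\Psi=g^{\otimes m}$ if $\bar h=0$ and $\Psi=(g^\sharp)^{\otimes m}$ otherwise. Then $J=\E\,\partial_{\sfp_2}\cdots\partial_{\sfp_m}\Psi(Y)$, where $Y$ is Gaussian with mean $\sfm=\E Z_{\bar X}$ and covariance $\Sigma=\operatorname{Cov}(Z_{\bar X})+\bar h\,\mathrm{Id}$. Put
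\[
I_0=\{k:\tau_k<4\bar h\},\quad\cH=L^2((s,2)\times\T)\oplus\R^{I_0},\quad\Gamma(\varphi,x)=(K\varphi(\bar z_k))_k+\bar h^{1/2}x.
\]
Then $\Sigma\ge\Gamma\Gamma^*$. We also have $\Sigma\ge2c\operatorname{diag}(\rho_k)$. For the indices with $\rho_k<4\bar h$ this comes from $\bar h\,\mathrm{Id}$, and for the others from Lemma \ref{lem:bump} with the balls $B(\bar z_k,\rho_k/8)$. Thus Lemma \ref{lem:ibp} applies with $\Sigma_0=c\operatorname{diag}(\rho_k)$, and \eqref{eq:besov} gives
\[
\|\Psi_0\|_\infty\le(C\|b\|)^m\prod_k\rho_k^{-a}.
\]

\emph{Step 2: the directions $\sfp_k$.} Let $r_k=\ell_k/2$ if $\ell_k\ge4\bar h$, and $r_k=\bar h$ otherwise. Every point of $\bar X$ strictly later than $\bar z_k$ is at distance at least $r_k$ from it. Hence $\sfp_k=\Gamma\varphi_k$, where
\[
\varphi_k=L\big((1-\chi_{\bar z_k,r_k})\,p(\cdot-\bar z_k)\big),\qquad|\varphi_k|\lesssim r_k^{-3}\one_{B(\bar z_k,r_k)}.
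\]
In the first case $\ell_k^{3/2}|\varphi_k|\lesssim\iota_k$. In the second case $\ell_k^{3/2}|\varphi_k|\lesssim\mathcal A\iota_k$, where $\mathcal A$ averages over balls of radius $6h$. As $\mathcal A$ is a contraction on $L^2(\R\times\T)$, Lemma \ref{lem:overlap} yields
\begin{equation}\label{eq:gram}
\Big\|\sum_k\ell_k^{3/2}|\varphi_k|\Big\|_2^2\lesssim m,\qquad\|\varphi_k\|_2\lesssim\ell_k^{-3/2}.
\end{equation}
So the vectors $\ell_k^{3/2}\varphi_k$, together with up to three arbitrary unit vectors, have $S\lesssim m$ in Lemma \ref{lem:ibp}.

\emph{Step 3: derivatives in $f$.} Differentiating in the direction $\zeta$ inserts $\partial_{\mathsf k}$, where $\mathsf k_k=P_{\bar t_k-s}\zeta(\bar y_k)$ and $|\mathsf k_k|\le2\zeta^{(k)}$. For $k\notin I_0$ let $\bar\tau_k=(\bar t_k-s)^{1/2}\asymp\tau_k$ and $B_k=B(\bar z_k,\bar\tau_k/2)$. On $B_k$ we have $\frac34\bar\tau_k^2\le t-s\le\frac54\bar\tau_k^2$. So intersecting balls have comparable radii, and a comparison of Gaussian kernels gives
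\[
|P_{t-s}\zeta|+\tau_k|\partial_yP_{t-s}\zeta|\lesssim\zeta^{(k)}\quad\text{on }B_k.
\]
Let $\chi=1-\prod_{k\notin I_0}(1-\chi_{\bar z_k,\bar\tau_k/2})$. Then $\mathsf k=\Gamma\varphi^\zeta$ for
\[
\varphi^\zeta=\Big(L(\chi P_{\cdot-s}\zeta),\ \big(\bar h^{-1/2}(1-\chi(\bar z_k))\mathsf k_k\big)_{k\in I_0}\Big),
\]
and
\begin{equation}\label{eq:zeta}
|L(\chi P_{\cdot-s}\zeta)|\lesssim m^2\sum_{k\notin I_0}\tau_k^{-2}\zeta^{(k)}\one_{B_k},\qquad\|\varphi^\zeta\|_\cH\lesssim m^2\tau_m^{-1/2}|\zeta|_X.
\end{equation}
Lemma \ref{lem:ibp} now proves (i). For (ii), let $\partial_{\mathsf k}=\sum_k\mathsf k_k\partial_{e_k}$ act on $\Psi$ directly and use the second bound in \eqref{eq:besov}.

\emph{Step 4: a close pair.} By (i), we may assume in (iii) that $\eta$ is below a small absolute constant. Then $i,j\notin I_0$. The ball $B=B(\bar z_i,R/8)$ contains $\bar z_j$ and no $\bar z_k$ with $k\ne i,j$. It is disjoint from the balls of Step 1 with these indices $k$, and $t-s\gtrsim R^2$ on it.

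Let $\chi_B=\chi_{\bar z_i,R/8}$, $e_\pm=e_i\pm e_j$ and $\mathsf a=\frac12p(\bar z_i-\bar z_j)$. If $\bar z_i=\bar z_j$, then $\mathsf a=0$. Otherwise $\bar r:=d(\bar z_i,\bar z_j)\asymp r+\bar h$ and $\mathsf a\lesssim1/\bar r$. Since $\Gamma L\chi_B=e_+$, we have
\[
\sfp_j=\Gamma\varphi'+\mathsf ae_-,\qquad\varphi'=L\big((1-\chi_B)\,p(\cdot-\bar z_j)\big)+\mathsf aL\chi_B.
\]
As $\ell_j\le r$, we get $\|\varphi'\|_2\lesssim(r+\bar h)^{-1}R^{-1/2}\le\eta\,\ell_j^{-3/2}$. The contribution of $\Gamma\varphi'$ is thus bounded as required by Steps 1--3. It remains to treat $\mathsf ae_-$ when $\bar r>0$.

Take $q,q_*$ from Lemma \ref{lem:pair} for $\bar z_i,\bar z_j$ and the ball $B$. Then $\Gamma q_*=\vartheta e_-$ with $\vartheta^2\asymp\bar r$, and $\|q_*\|_1\lesssim\eta R^{3/2}$. Let $A$ be the operator on $\cH$ that multiplies $q_*$ by $\eta$ and fixes its orthogonal complement. We will apply Lemma \ref{lem:ibp} to $\Gamma A$ and the vectors $A^{-1}\varphi$. We have
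\begin{equation}\label{eq:A}
\begin{gathered}
|\scal{A^{-1}\varphi,A^{-1}\tilde\varphi}|\le|\scal{\varphi,\tilde\varphi}|+\eta^{-2}|\scal{\varphi,q_*}\scal{\tilde\varphi,q_*}|,\\
\eta^{-1}\scal{|\varphi|,|q_*|}\lesssim R^{3/2}\|\varphi\|_{L^\infty(B)}.
\end{gathered}
\end{equation}
If $k\ne j$ and the support of $\varphi_k$ meets $B$, then $\ell_k\ge R$. By Lemma \ref{lem:overlap}, $\sum_{k\ne j}\ell_k^{3/2}|\varphi_k|\lesssim R^{-3/2}$ on $B$. So the vectors $\ell_k^{3/2}A^{-1}\varphi_k$, $k\ne j$, still have bounded norms and $S\lesssim m$. If $B_k$ meets $B$, then $\tau_k\gtrsim R$. So $A^{-1}\varphi^\zeta$ still obeys the norm bound in \eqref{eq:zeta}.

Next, write
\[
\Sigma=\Sigma'+\Sigma'',\qquad\Sigma''=(1-\eta^2)\vartheta^2e_-e_-^\top+\bar h(e_ie_i^\top+e_je_j^\top).
\]
Then $\Sigma'=\Gamma A^2\Gamma^*+\bar h\sum_{k\notin I_0\cup\{i,j\}}e_ke_k^\top$. The operator $A$ fixes functions supported outside $B$. By \eqref{eq:A}, $A^{-1}L\chi_B$ has norm $\lesssim R^{-1/2}$, and it is supported in $B$. Bessel's inequality, as in Step 1, therefore gives
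\[
\Sigma'\ge2\Sigma_1,\qquad\Sigma_1=c\Big(Re_+e_+^\top+\sum_{k\ne i,j}\rho_ke_ke_k^\top\Big).
\]
Hence $\Sigma_0=\Sigma_1+\Sigma''$ is admissible in Lemma \ref{lem:ibp} for $\Gamma A$.

This $\Sigma_0$ is diagonal apart from its $\{i,j\}$ block. That block is at least $c\bar r\,\mathrm{Id}$ and is invariant under exchanging $i$ and $j$. The function $\Psi$ has the same invariance, so $\partial_{e_-}\Psi_0$ vanishes on $\{x_i=x_j\}$. Bounding $\partial_{e_-}^2\Psi_0$ by Gaussian smoothing, we obtain
\[
|\partial_{e_-}\Psi_0(x)|\le(C\|b\|)^m\,\bar r^{-1}|x_i-x_j|\prod_k\rho_k^{-a}.
\]
Under $\mathcal N(\sfm,\Sigma-\Sigma_0)$, the variable $x_i-x_j$ has standard deviation $\|Aq\|_2\lesssim\bar rR^{-1/2}$, by Lemma \ref{lem:pair}. Its mean satisfies $|\sfm_i-\sfm_j|\lesssim H(f)\bar rR^{-1/2-\delta}$, by the smoothing of the heat semigroup.

Apply Lemma \ref{lem:ibp} to $\mathsf a\,\partial_{e_-}\Psi$. We get the bound (i) with $\ell_j^{-3/2}$ replaced by
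\[
H(f)\,\bar r^{-1}R^{-1/2-\delta}\lesssim H(f)R^{-\delta}\eta\,\ell_j^{-3/2}.\qedhere
\]
\end{proof}

\subsection{Stability and a priori bounds}

From now on $c_m$ denotes any quantity of the form $(C\|b\|)^mm^{-m/4}$. It is summable in $m$ and absorbs powers of $m$.

We first record how the weights are integrated. Note that $h\sum_{k=1}^np_t(kh-y)\lesssim1+ht^{-1/2}$. Moreover $\bar t_i-s\ge\omega_s^{-4}\tau_i^2$, and $t_0-\bar t_1\ge\bar h^2\vee\frac12(t_0-t_1)$ whenever $\bar t_1<t_0$. Writing $X+y$ for a spatial translate, we obtain
\begin{equation}\label{eq:transl}
\begin{aligned}
\int_\T p(z_0-\bar z_1)\,dy_1&\lesssim1,&\int_\T p(z_0-\bar z_1)^2\,dy_1&\lesssim(t_0-t_1)^{-1/2},\\
\int_\T|\zeta|_{X+y}^2\,dy&\lesssim m^2\omega_s^2\|\zeta\|_2^2,\quad&|\zeta|_X&\lesssim m\,\omega_s\tau_m^{-1/2}\|\zeta\|_2.
\end{aligned}
\end{equation}
Let $V(X)\ge0$ be translation invariant, and put $\mathcal M(t_1)=\int V\,dz_2\cdots dz_m$. Averaging over translations and using the Cauchy--Schwarz inequality gives
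\begin{align}
\int p(z_0-\bar z_1)V\,dX&\lesssim\int_{s_0}^{t_0}\mathcal M(t_1)\,dt_1,\label{eq:I0}\\
\int p(z_0-\bar z_1)|\zeta|_XV\,dX&\lesssim m\,\omega_s\|\zeta\|_2\int_{s_0}^{t_0}(t_0-t_1)^{-1/4}\mathcal M(t_1)\,dt_1.\label{eq:I1}
\end{align}

\begin{prop}\label{prop:stab}
For every model and every $f\in C(\T)$,
\begin{equation}\label{eq:size}
|U_s^m(f)|\le c_m(t_0-s_0)^{3/4},\qquad\|\nabla U_s^m(f)\|_2\le c_m\omega_s(t_0-s_0)^{1/4}.
\end{equation}
For $\nu\ge2$ and random $f,\tilde f\in C(\T)$,
\begin{equation}\label{eq:stab}
\big\|\,\|\nabla U^m_s(f)-\nabla U^m_s(\tilde f)\|_2\big\|_{L^\nu(\Omega)}\le c_m\omega_s\sup_{z:\,t>s_0}\big\|P_{4(\bar t-s)}|f-\tilde f|(\bar y)\big\|_{L^\nu(\Omega)}.
\end{equation}
\end{prop}

\begin{proof}
For \eqref{eq:size}, combine Proposition \ref{prop:J}(i), Lemma \ref{lem:int} with $\alpha=a\le1/2$ and $\kappa\in\{0,1/2\}$, and \eqref{eq:I0}--\eqref{eq:I1}.

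For \eqref{eq:stab}, use Proposition \ref{prop:J}(i) with $l=2$ and average over translations. By \eqref{eq:transl}, the inner norm is at most
\[
(C\|b\|)^m\omega_s\int W_a\tau_m^{-1}\Big(\int_\T p\big(z_0-\overline{z_1+y}\big)^2|f-\tilde f|_{X+y}^2\,dy\Big)^{1/2}dX.
\]
Apply Minkowski's inequality and Lemma \ref{lem:int} with $\kappa=1$. The remaining integral is at most $\int_{s_0}^{t_0}(t_0-t_1)^{-1/4}(t_1-s_0)^{-3/4}dt_1$, which is an absolute constant.
\end{proof}

In particular, the series of Lemma \ref{lem:series} can be differentiated term by term. Below we use repeatedly the following consequence of the Burkholder--Davis--Gundy inequality:
\begin{equation}\label{eq:BDG}
\Big\|\iint\Phi_s(y)\,\xi(ds,dy)\Big\|_{L^\nu(\Omega)}^2\lesssim\int\big\|\,\|\Phi_s\|_2\big\|_{L^\nu(\Omega)}^2\,ds.
\end{equation}

\begin{lemma}\label{lem:apriori}
Every moment of $H(w^n_t)$ is bounded uniformly in $n$ and $t\in[0,1]$, and uniformly over $\|b\|+\|\psi\|_{C^{1/2}(\T)}\le M$.
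\end{lemma}

\begin{proof}
This is classical for $Z_t$, so consider $V=w^n-Z$. By \eqref{eq:CO}, \eqref{eq:size} and \eqref{eq:BDG},
\[
\sup_y\|V_t(y)-P_{t-r}V_r(y)\|_{L^\nu(\Omega)}\lesssim_M(t-r)^{3/4}.
\]
With $r_l=(1-2^{-l})t$ we have $V_t=\sum_{l\ge0}P_{t-r_{l+1}}(V_{r_{l+1}}-P_{r_{l+1}-r_l}V_{r_l})$. Since $\|\partial_yp_r\|_1\lesssim r^{-1/2}$, it follows that $\|\partial_yV_t(y)\|_{L^\nu(\Omega)}\lesssim_M\sum_l2^{-l/4}$. The embedding $H^1(\T)\subset C^{1/2}(\T)$ finishes the proof.
\end{proof}

\subsection{The quadrature error}

\begin{prop}\label{prop:cons}
Let $0<\gamma<(3+\beta)/2$. There are $\delta>0$ and $k\in\mathbb N$ such that for any two models with the same $n$, the difference $E^m_s=U^m_s-\tilde U^m_s$ satisfies
\[
|E^m_s(f)|\le c_mH(f)^{2k}h^\gamma,\qquad\|\nabla E^m_s(f)\|_2\le c_mH(f)^{2k}h^\gamma\,\mathcal K(s).
\]
Here $\mathcal K$ does not depend on $m$ or $f$, and $\int_0^{t_0}\mathcal K(s)^2ds\lesssim1$.
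\end{prop}

\begin{proof}
Since $\gamma$ is arbitrary, it suffices to obtain the bounds with $h^{(1-2\delta)\gamma}$ for all small $\delta$. Fix an integer $k\ge2/\delta$.

We separate the configurations that the grid resolves from the others. Let
\[
\tilde d_{ij}=\big((t_i-t_j)^2+\sin^4\pi(y_i-y_j)\big)^{1/4}\asymp d_{ij}.
\]
On $((s,t_0)\times\T)^m$ define the symmetric functions
\begin{gather*}
\mathfrak s_i=(t_i-s)^{-1/2}+\sum_{j\ne i}\tilde d_{ij}^{-1},\qquad\fr^{-1}=\sum_i\big(\mathfrak s_i+(t_0-t_i)^{-1/2}\big),\\
\Xi=\prod_i(m\,\mathfrak s_i),\qquad\Theta=\phi\big(h^{1-2\delta}\,\Xi^\delta/\fr\big),
\end{gather*}
with $\Theta=0$ if two points coincide. (Symmetry refers to $\fr$, $\Xi$ and $\Theta$.) Then $\Theta$ is smooth and compactly supported away from the diagonals.

Each summand $\mathfrak x$ in the definitions of $\mathfrak s_i$ and $\fr^{-1}$ satisfies $|\partial^\bk\mathfrak x|\lesssim\mathfrak x\,\fr^{-|\bk|}$. The product and chain rules therefore give $|\partial^\bk\Theta|\le C^m\fr^{-|\bk|}$ for $|\bk|\le2k$. We split $F=\Theta F+(1-\Theta)F$.

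\emph{Step 1: derivatives of $F$.} In this step we use the notation for $\bar h=0$, $s_0=s$, with distinct points. Steps 1--2 in the proof of Proposition \ref{prop:J} also allow equal times. We have
\[
\Xi\ge m^m,\qquad\Xi\ge c^m\prod_i\rho_i^{-1},\qquad\rho_i\gtrsim\fr.
\]
Let $F'$ be either $F$, or $DF[\zeta]$ with $\|\zeta\|_2\le1$. We claim that its derivatives in $X$ satisfy
\begin{equation}\label{eq:crude}
|\partial^\bk F'|\le(C\|b\|)^m\,\Xi^3\,\fr^{-2}\big(H(f)\,\fr^{-1-\delta}\big)^{|\bk|},\qquad|\bk|\le2k.
\end{equation}

For $x\in\R^m$ let $|x|_\Gamma=\inf\{\|\varphi\|_2:\Gamma\varphi=x\}$. For $l\le m+4k$, Lemma \ref{lem:ibp} with unit vectors gives
\begin{equation}\label{eq:crude0}
\big|\E\,\partial_{x_1}\cdots\partial_{x_l}(g_1\otimes\dots\otimes g_m)(Z_X)\big|\le C^mm^{m/2}\prod_j|x_j|_\Gamma\prod_i\|G_{c\rho_i}g_i\|_\infty.
\end{equation}
Here $|\sfp_j|_\Gamma\lesssim\rho_j^{-3/2}$ by \eqref{eq:gram}, and $|e_j|_\Gamma\lesssim\fr^{-1/2}$ by the proof of Lemma \ref{lem:bump}.

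A derivative in $X$ acts on $p(z_0-z_i)$, on one of the directions, or on the law of $Z_X$. In the last case it inserts the operator $\partial\sfm\cdot\nabla+\frac12\sum_{i,j}\partial\Sigma_{ij}\,\partial_{e_i}\partial_{e_j}$, where
\[
\sfm_i=P_{t_i-s}f(y_i),\qquad\Sigma_{ij}=\frac12\int_{|t_i-t_j|}^{t_i+t_j-2s}p_r(y_i-y_j)\,dr.
\]
These functions are smooth off the diagonals. For $|\bk|\ge1$, \eqref{eq:hk} and heat smoothing give the entrywise bounds
\[
|\partial^\bk\sfp_j|\lesssim\rho_j^{-3/2}\fr^{1/2-|\bk|},\qquad|\partial^\bk\sfm|\lesssim H(f)\,\fr^{1/2-\delta-|\bk|},\qquad|\partial^\bk\Sigma|\lesssim\fr^{1-\delta-|\bk|}.
\]
For all $\bk$ we also have $|\partial^\bk p(z_0-z_i)|\lesssim\fr^{-1-|\bk|}$ and $|\partial^\bk P_{t_i-s}\zeta(y_i)|\lesssim\fr^{-1/2-|\bk|}$.

The product rule produces polynomially many terms in $m$. Apply \eqref{eq:crude0} to each of them, expanding the new directions in the basis $e_j$ at the cost $\fr^{-1/2}$ each. Since $m^{m/2}\prod_i\rho_i^{-a-3/2}\le C^m\Xi^3$, this proves \eqref{eq:crude}.

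\emph{Step 2: resolved configurations.} On the support of $\Theta$ we have $\fr\ge h/2$ and $h\fr^{-1-\delta}\le4h^\delta\Xi^{-\delta}$. By \eqref{eq:crude} and $k\delta\ge2$,
\begin{equation}\label{eq:good}
h^{2k}|\partial^\bk(\Theta F')|\le(C\|b\|)^mH(f)^{2k}h^2\,\Xi^{-1}\le c_mH(f)^{2k}h^2,\qquad|\bk|=2k.
\end{equation}
For a smooth function that is periodic or compactly supported in $(0,1)$, the rectangle rule with step $\mathsf h$ has error $\lesssim\mathsf h^j$ times the supremum of the $j$-th derivative. Use this in each of the $2m$ variables, with $j=2k$ in space and $j=k$ in time. Thus replacing $\mu_n^{\otimes m}$ by Lebesgue measure in the integral of $\Theta F'$ costs at most $c_mH(f)^{2k}h^2$.

The difference $g-\tilde g$ of the two drifts has frequencies of modulus between $\sqrt n$ and $4\sqrt n$. Hence $\|G_r(g-\tilde g)\|_\infty\lesssim r^{-a}(h/r)^{2k}\|b\|$. Replace $g$ by $\tilde g$ one factor at a time and use \eqref{eq:crude0}. As in \eqref{eq:good}, this changes $\Theta F'$ by at most $c_mh^2$. Since $\gamma<2$, the contribution of $\Theta F$ to $E^m_s$ and to its gradient has the required size.

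\emph{Step 3: the other configurations.} We bound the contribution of $(1-\Theta)F$ for each model separately, using \eqref{eq:UJ} and its notation. Put
\[
r=\min_{i<j}d_{ij},\qquad r_*=r\wedge\tau_m\wedge(t_0-t_1)^{1/2}.
\]
If $\Theta(\bar X)\ne1$, then
\begin{equation}\label{eq:bad}
r_*\le h':=C^mh^{1-2\delta}\prod_i\rho_i^{-7\delta}.
\end{equation}
This is clear if $r_*\le4h$. Otherwise all the relevant distances for $X$ and $\bar X$ are comparable. Then $\fr(\bar X)\gtrsim r_*/m^2$ and $\Xi(\bar X)\le\prod_iCm^2/\rho_i\le C^m\prod_i\rho_i^{-7}$, which gives \eqref{eq:bad}.

We now insert a factor $h'^\gamma$. Its powers of $\rho_i$ are absorbed by replacing $a$ with $\alpha=a+15\delta$. Write $T=t_0-s_0$. There are three cases.

(a) \emph{$r_*=(t_0-t_1)^{1/2}$.} Use $1\le h'^\gamma(t_0-t_1)^{-\gamma/2}$, Proposition \ref{prop:J}(i), the last bound in \eqref{eq:transl}, and \eqref{eq:I0}. Lemma \ref{lem:int} applies with $\kappa=0$ for the value and $\kappa=1$ for the gradient. The two contributions are at most
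\[
c_mh^{(1-2\delta)\gamma}\,T^{1-(\alpha+\gamma)/2}\qquad\text{and}\qquad c_mh^{(1-2\delta)\gamma}\,\omega_sT^{(1-\alpha-\gamma)/2}.
\]
For small $\delta$ we have $\alpha+\gamma<2$. So the first power of $T$ is positive and the second exceeds $-1/2$.

(b) \emph{$r_*=\tau_m$.} Use $1\le h'^\gamma\tau_m^{-\gamma}$ and $\min_i\rho_i\ge\lambda\tau_m$. For the gradient use Proposition \ref{prop:J}(ii). The resulting weights are bounded by the one in Lemma \ref{lem:int} with $\sigma=0$ and $\kappa=\gamma+a'$. For small $\delta$,
\[
\alpha+\kappa=\gamma+(1-\beta)/2+15\delta<2.
\]

(c) \emph{$r_*=r=d_{ij}$ with $i<j$.} Put $\gamma_2=(\gamma\wedge1)/2$ and $\gamma_1=\gamma-\gamma_2$. Since $\beta\in[-1,1]$, we have $\gamma_2\le\gamma_1<3/2-2a$. By Proposition \ref{prop:J}(i) and (iii) we gain the factor $H(f)R^{-\delta}(1\wedge\eta)$. Here $R\ge\rho_i$, so $R^{-\delta}$ is also absorbed by our choice of $\alpha$. Moreover,
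\[
1\wedge\eta\lesssim(h'/R)^{\gamma_2}\le h'^\gamma r^{-\gamma_1}R^{-\gamma_2}\le h'^\gamma\lambda^{-\gamma}\tau_m^{-\gamma_2}\prod_l(\lambda/\ell_l)^{\gamma_1}.
\]
For the last inequality, note that $r\ge\ell_j$, and that for $l\ne i,j$ we have $d_{il}\ge\ell_{i\vee l}$ with $i\vee l\ne j$. So Lemma \ref{lem:int} applies with $\sigma=\gamma_1$ and $\kappa=1$ when $\delta$ is small.

In cases (b) and (c), \eqref{eq:I0} and \eqref{eq:I1} bound the value by $c_mH(f)h^{(1-2\delta)\gamma}$, and the gradient by the same quantity times $\omega_sT^{-1/4}$. Finally, $\int_0^{t_0}\omega_s^2(t_0-s_0)^{-2\theta}ds\lesssim1$ for every $\theta<1/2$. This gives the required function $\mathcal K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

In this proof constants may depend on $M$. Fix $0<\gamma<(3+\beta)/2$. Let $w=w^n$, with terms $U^m$. Let $v$ be the solution of any other model with the same $n$, with terms $\tilde U^m$. Put
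\[
\mathsf e(t)=\sup_y\|w_t(y)-v_t(y)\|_{L^\nu(\Omega)}.
\]
For a grid time $t_0$, subtracting the two representations \eqref{eq:CO} gives
\begin{align*}
w(z_0)-v(z_0)=\sum_{m\ge1}\Big[E^m_0(\psi)&+\int_0^{t_0}\!\!\int_\T\nabla E^m_s(w_s)\,\xi(ds,dy)\\
&+\int_0^{t_0}\!\!\int_\T\big(\nabla\tilde U^m_s(w_s)-\nabla\tilde U^m_s(v_s)\big)\,\xi(ds,dy)\Big].
\end{align*}
By Proposition \ref{prop:cons}, Lemma \ref{lem:apriori} and \eqref{eq:BDG}, the first two terms contribute $\lesssim h^\gamma$ in $L^\nu(\Omega)$.

For the third term let $s_-$ be the last grid time before $s$. Then $w_s-v_s$ differs from $P_{s-s_-}(w_{s_-}-v_{s_-})$ by the drift terms from $[s_-,s)$. For Lebesgue measure such a term is $\lesssim h^{2-a}$. For $\mu_n$ it is
\[
\lesssim h^{3-a}\sum_{k=1}^np_{s-s_-}(\cdot-kh).
\]
After applying $P_{4(\bar t-s)}$ this too is $\lesssim h^{2-a}$, because $s-s_-+4(\bar t-s)\ge h^2$. Since $2-a\ge\gamma$, \eqref{eq:stab} and \eqref{eq:BDG} yield
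\[
\mathsf e(t_0)^2\lesssim h^{2\gamma}+\int_0^{t_0}\omega_s^2\,\mathsf e(s_-)^2\,ds\lesssim h^{2\gamma}+h^2\sum_{jh^2<t_0}\mathsf e(jh^2)^2.
\]
By the discrete Gronwall lemma, $\mathsf e\lesssim h^\gamma$ at all grid times.

First take $v=w^{n'}$ with $n\le n'\le4n$. Then $\mathsf e(t)\lesssim\mathsf e(t_-)+h^{2-a}\lesssim n^{-\gamma}$ for all $t$. Summing over dyadic scales shows that $w^n$ is Cauchy and that
\[
\sup_z\|u(z)-w^n(z)\|_{L^\nu(\Omega)}\lesssim n^{-\gamma}.
\]
Next take the model $(\mu_n,b_n)$. We obtain $\|u(z)-u^n(z)\|_{L^\nu(\Omega)}\lesssim n^{-\gamma}$ for each $z\in\Lambda_n$. Moving the maximum inside the norm costs a factor $n^{3/\nu}$. As $\nu$ may be increased and $\gamma<(3+\beta)/2$ is arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let $\theta>0$ be small, and let $k$ be the least even integer with $k\ge N^{1/6+\theta}$. Take
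\[
b(x)=k^{-\beta-2\theta}\cos(kx),\qquad\text{so that}\quad\|b\|\lesssim k^{-2\theta}.
\]
Put $z_0=(1,0)$, $p^0=p(z_0-\cdot)$ and $\cG=\sigma(\xi(f_1),\dots,\xi(f_N))$. Define
\[
Y=\int_0^1\!\!\int_\T p^0(z)\cos(kO(z))\,dz.
\]

\emph{Step 1: reduction to $Y$.} For $n=k^2/4$ we have $b_n=0$ and $b_{4n}=b$. Proposition \ref{prop:cons}, with $2\gamma=3+\beta-\theta$, therefore bounds the terms $U^m$ of the equation with drift $b$ themselves. By \eqref{eq:CO} and Lemma \ref{lem:apriori},
\[
\sup_z\|u(z)-O(z)\|_{L^2(\Omega)}\lesssim\|b\|\,k^{-3-\beta+\theta}.
\]
The Clark--Ocone formula also gives $k^{-\beta-2\theta}Y=U^1_0(0)+\iint\nabla U^1_s(O_s)\,\xi$. Hence
\begin{align*}
u(z_0)-O(z_0)-k^{-\beta-2\theta}Y={}&\sum_{m\ge2}\Big[U_0^m(0)+\iint\nabla U^m_s(u_s)\,\xi\Big]\\
&+\iint\big(\nabla U^1_s(u_s)-\nabla U^1_s(O_s)\big)\,\xi.
\end{align*}
By Proposition \ref{prop:cons} and \eqref{eq:stab}, this has $L^2(\Omega)$ norm $\lesssim\|b\|^2k^{-3-\beta+\theta}\lesssim k^{-3-\beta-3\theta}$.

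Under $\xi\mapsto-\xi$ the variable $O(z_0)-\E[O(z_0)|\cG]$ is odd and $Y-\E[Y|\cG]$ is even, so they are orthogonal. Consequently
\begin{equation}\label{eq:red}
\|u(z_0)-\E[u(z_0)|\cG]\|_{L^2(\Omega)}\ge k^{-\beta-2\theta}\|Y-\E[Y|\cG]\|_{L^2(\Omega)}-Ck^{-3-\beta-3\theta}.
\end{equation}

\emph{Step 2: most values of $O$ remain uncertain.} Let $\hat O=\E[O|\cG]$, and let $\sigma^2(z)=\Var(O(z)-\hat O(z))$. Put $r=N^{-1/3-\theta}$. By Lemma \ref{lem:bump}, the values of $O$ at any $2N$ points with $t\ge r^2$ and mutual distances at least $r$ have covariance at least $c_1r\,\mathrm{Id}$.

Conditioning on $\cG$ subtracts a matrix of rank at most $N$, so the conditional covariance has trace at least $Nc_1r$. Thus $\{t\ge r^2,\ \sigma^2<c_1r/2\}$ contains no such family of points, and it is covered by $2N$ balls of radius $r$. It follows that $\{\sigma^2<c_1r/2\}$ has measure $\lesssim Nr^3+r^2\to0$. Since $k^2r\to\infty$ and $p^0\in L^2$,
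\begin{equation}\label{eq:small}
\|p^0e^{-k^2\sigma^2/4}\|_2\to0\quad\text{as }N\to\infty,\text{ uniformly in }f_1,\dots,f_N.
\end{equation}

\emph{Step 3: the conditional variance of $Y$.} Primes denote evaluation at a second point $z'$. Since $\Var(O-O')\lesssim d(z,z')$,
\[
\E Y^2=\frac12\sum_\pm\iint p^0(z)p^0(z')\,e^{-k^2\Var(O\pm O')/2}\,dz\,dz'\gtrsim k^{-6}.
\]
The same formula gives $\E(\E[Y|\cG]^2)$ once the variance is replaced by
\[
\sigma^2+\sigma'^2+\Var(\hat O\pm\hat O')\ge\tfrac12\sigma^2+\tfrac14\Var(O\pm O').
\]
By Lemma \ref{lem:bump}, $\Var(O\pm O')\gtrsim d(z,z')\wedge(\sqrt t+\sqrt{t'})$. Young's convolution inequality and \eqref{eq:small} now yield
\[
\E\big(\E[Y|\cG]^2\big)\lesssim k^{-6}\|p^0e^{-k^2\sigma^2/4}\|_2\,\|p^0\|_2+k^{-8}=o(k^{-6}).
\]
So $\|Y-\E[Y|\cG]\|_{L^2(\Omega)}\gtrsim k^{-3}$ for large $N$, and the right side of \eqref{eq:red} is $\gtrsim k^{-3-\beta-2\theta}$. The conditional expectation is the best $\cG$-measurable approximation, so taking $\theta$ small in terms of $\eps$ proves the theorem.\qed

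\section{Implementation}

The sum in \eqref{eq:scheme} is a discrete convolution, periodic in space and causal in time. The fast Fourier transform in space can be combined with the method of \cite{HLS} in time. Given the grid values of $Z$ and $p$, the scheme then requires $N=n^3$ evaluations of $b_n$ and $O(N\log^2N)$ arithmetic operations. This count does not include sampling the Gaussian vector $(O(z))_{z\in\Lambda_n}$, whose covariance appears in the proof of Proposition \ref{prop:cons}. For the skew equation $b_n(x)=\sqrt n\,\check\phi(\sqrt n\,x)$, where $\check\phi$ is the inverse Fourier transform of $\phi$. We have not carried out numerical experiments.

\appendix
\section{A technical proof}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
Take $c_0\le1/100$, and let $\mathsf d$ be the distance to $\{z,z'\}$. By \eqref{eq:hk}, $|q|\lesssim\mathsf d^{-1}\wedge r\mathsf d^{-2}$. With $\chi=\chi_{z,R}$ and $\tilde\chi=\chi_{z,R/4}$ this gives
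\[
\|q\|_2\lesssim r^{1/2},\qquad\|\tilde\chi q\|_1\lesssim rR,\qquad\|(1-\tilde\chi)q\|_2\lesssim rR^{-1/2}.
\]
Also $\|q\|_2\gtrsim r^{1/2}$, because $\scal{q,L\chi_{z,r}}=1$.

Let $Q=K(\tilde\chi q)$ and $\bar Q=\frac12(Q(z)+Q(z'))$. A change of variables gives
\[
\bar Q=\frac12\int\tilde\chi\,\big(p(z-\cdot)^2-p(z'-\cdot)^2\big)=\frac12\int p(z'')^2\big(\tilde\chi(z-z'')-\tilde\chi(z'-z'')\big)\,dz''.
\]
Hence $|\bar Q|\lesssim(r/R)\int_{B(0,R)}p^2\lesssim r$. Outside $B(z,R/2)$ the function $Q$ is smooth and $LQ=0$. There $|Q|+R|\partial_yQ|\lesssim R^{-1}\|\tilde\chi q\|_1\lesssim r$, by \eqref{eq:hk}. Define
\[
\hat q=\tilde\chi q-L\big((1-\chi)Q\big)-\bar Q\,L\chi,\qquad\text{so that}\quad K\hat q=\chi\,(Q-\bar Q).
\]
Both $\hat q$ and $K\hat q$ vanish outside $B(z,R)$, and $K\hat q(z)=-K\hat q(z')=\frac12\scal{q,\hat q}$.

The last two terms of $\hat q$ are bounded by $CrR^{-2}\one_{B(z,R)}$. Therefore $\|\hat q\|_1\lesssim rR$ and $\|\hat q-q\|_2\lesssim rR^{-1/2}$. For small $c_0$ it follows that $\|\hat q\|_2\asymp r^{1/2}$ and $\scal{q,\hat q}\asymp r$. So $q_*=\hat q/\|\hat q\|_2$ has all the stated properties.
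\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGK} L.~Anzeletti, M.~Gerencs\'er, H.~Kremp. Overcoming the spatial order barrier for nonlinear SPDEs with additive space-time white noise. arXiv:2608.28727.

\bibitem{ABLM} S.~Athreya, O.~Butkovsky, K.~L\^e, L.~Mytnik. Well-posedness of stochastic heat equation with distributional drift and skew stochastic heat equation. \emph{Comm. Pure Appl. Math.} 77 (2024). arXiv:2011.13498.

\bibitem{BDG0} O.~Butkovsky, K.~Dareiotis, M.~Gerencs\'er. Approximation of SDEs: a stochastic sewing approach. \emph{Probab. Theory Related Fields} 181 (2021).

\bibitem{BDG} O.~Butkovsky, K.~Dareiotis, M.~Gerencs\'er. Optimal rate of convergence for approximations of SPDEs with nonregular drift. \emph{SIAM J. Numer. Anal.} 61 (2023).

\bibitem{CDR} L.~Coutin, R.~Duboscq, A.~R\'eveillac. The It\^o--Tanaka trick: a non-semimartingale approach. \emph{ALEA} 19 (2022).

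\bibitem{DPD} G.~Da Prato, A.~Debussche. Strong solutions to the stochastic quantization equations. \emph{Ann. Probab.} 31 (2003).

\bibitem{Da} A.~M.~Davie. Uniqueness of solutions of stochastic differential equations. \emph{Int. Math. Res. Not.} (2007).

\bibitem{DG} A.~M.~Davie, J.~G.~Gaines. Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations. \emph{Math. Comp.} 70 (2001).

\bibitem{DGK} A.~Djurdjevac, M.~Gerencs\'er, H.~Kremp. Higher order approximation of nonlinear SPDEs with additive space-time white noise. arXiv:2406.03058.

\bibitem{EMY} S.~Ellinger, T.~M\"uller-Gronbach, L.~Yaroslavtseva. On optimal error rates for strong approximation of SDEs with a H\"older continuous drift coefficient. Preprint (2025).

\bibitem{GS} M.~Gerencs\'er, H.~Singh. Strong convergence of parabolic rate $1$ of discretisations of stochastic Allen--Cahn-type equations. arXiv:2209.09222.

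\bibitem{GHR} L.~Gouden\`ege, E.~M.~Haress, A.~Richard. Numerical approximation of the stochastic heat equation with a distributional reaction term. Preprint (2024).

\bibitem{Gy} I.~Gy\"ongy. Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise II. \emph{Potential Anal.} 11 (1999).

\bibitem{GP} I.~Gy\"ongy, \'E.~Pardoux. On quasi-linear stochastic partial differential equations. \emph{Probab. Theory Related Fields} 94 (1993).

\bibitem{HLS} E.~Hairer, C.~Lubich, M.~Schlichte. Fast numerical solution of nonlinear Volterra convolution equations. \emph{SIAM J. Sci. Statist. Comput.} 6 (1985).

\bibitem{JK} A.~Jentzen, P.~E.~Kloeden. Overcoming the order barrier in the numerical approximation of stochastic partial differential equations with additive space-time noise. \emph{Proc. R. Soc. A} 465 (2009).

\bibitem{JSW} J.~Junnila, E.~Saksman, C.~Webb. Imaginary multiplicative chaos: moments, regularity and connections to the Ising model. \emph{Ann. Appl. Probab.} 30 (2020).

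\bibitem{Nu} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. 2nd ed., Springer, 2006.

\bibitem{Zv} A.~K.~Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Math. USSR-Sb.} 22 (1974).

\end{thebibliography}
\end{document}
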